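\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H^{d+1}}
\newcommand{\V}{\mathcal V}
\newcommand{\Rea}{\operatorname{Re}}
\begin{document}
\begin{center}
{\Large\bf Metric rigidity of inviscid flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pasmanter equipped the configuration space of a moving fluid with a metric tensor, two flat connexions and a distance-like function, all computed from the thermodynamic potential. We prove that the metric alone, stripped of its coordinates, gives back the potential. For particles in a cell with any stable interaction, an arbitrarily small open piece of the Riemannian manifold determines the whole grand partition function, up to units. In the thermodynamic limit, the manifold determines the equation of state throughout the fluid phase. All isometries are found. They are Galilean and preserve the connexions and the distance-like function, except for athermal fluids such as hard spheres, which have all the symmetries of hyperbolic space. For these fluids the finite distance reduces to quadratures, and for the ideal gas it is given in closed form.
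\end{abstract}

\section{Introduction}

The local state of a simple fluid in $d$ dimensions is given by a density, a temperature and a velocity. These states form a manifold $M$ of dimension $d+2$. Each state is also a probability distribution for the particles in a small cell. Pasmanter \cite{P} used this fact, and the theory of statistical manifolds \cite{Amari}, to construct on $M$ the Fisher metric $g$, a pair of flat connexions and a distance-like function $D$.

A geometry for flows should distinguish between fluids with different equations of state; this requirement is raised in Appendix C of \cite{P}. It is not clear that $g$ meets it. In the physical coordinates the components of $g$ are response functions, but a Riemannian manifold does not come with such coordinates. An isometry may mix density, temperature and velocity in any nonlinear way. Nor does a Hessian metric, in general, remember its potential. Every smooth surface metric is locally Hessian, and in the analytic case its Hessian representations depend on three arbitrary functions of one variable \cite{AA,Bryant}. In Section 7 we shall see that even the metric of a moving fluid always arises from a second, thermodynamically stable, free energy.

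In this article we show that the ambiguity disappears among fluids that have a virial expansion. Two such fluids have isometric configuration spaces only if they have the same thermodynamics, up to units. For a finite cell, which is the setting of \cite{P}, it suffices that two arbitrarily small open sets be isometric. Apart from one explicit family of exceptions, the connexions and the function $D$ are therefore consequences of the metric. The exceptional fluids have an unexpected symmetry, which lets us calculate the finite Riemannian distance. That calculation was set aside in \cite{P} as difficult.

Section 2 describes the fluids and their metric, and Section 3 states the main theorem. Its proof occupies Sections 4 to 6. In Section 7 we draw the consequences for the connexions and for distances. Earlier work is discussed in Section 8, and the limits of the result in Section 9. Two supporting calculations are placed in the Appendices.

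\section{Thermodynamics of a moving fluid}

Let $d\ge1$, and set the particle mass and Boltzmann's constant equal to one. We write $n$ for the mean number of particles in the cell $\Delta V$, $\beta=1/T$ for the inverse temperature, $u\in\R^d$ for the velocity, and
\[
x=\ln n,\qquad y=\ln\beta .
\]
A fluid is specified by a constant $c>0$, the heat capacity per particle of the dilute gas, and a function $F(n,\beta)$, which is $\beta$ times the configurational free energy of the cell. Subscripts $n,\beta,y$ denote partial derivatives. We call the fluid \emph{regular} if $F$ is real analytic on a connected open set $B\subset(0,\infty)^2$ and the following two conditions hold.

\medskip\noindent
{\bf (S)} \emph{Stability.} $F_{nn}>0$ and $F_{\beta\beta}\le0$ on $B$.

\medskip\noindent
{\bf (V)} \emph{Virial expansion.} For each real $Y$ there is an $\varepsilon>0$ such that $B$ contains the \emph{dilute strip} $\{0<n<\varepsilon,\ y<Y\}$, and on this strip
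\begin{equation}\label{virial}
F=n\ln n-n+n^2b(n,y)=n\ln n-n+\sum_{j\ge1}b_j(y)\,n^{j+1},
\end{equation}
where $b$ is holomorphic and bounded for $|n|<\varepsilon$, $\Rea y<Y$, $|\operatorname{Im}y|<1$.

\medskip\noindent
Up to powers of $\Delta V$, the $jb_j$ are the virial coefficients. The van der Waals fluid is regular by inspection. So are the two microscopic models that follow, as is checked in Appendix A. In both of them $c=d/2$.

\emph{The finite cell.} Let $U_N$ be the potential energy of $N$ particles in the cell. It may be any measurable function with values in $(-\infty,\infty]$, provided that $U_0=U_1=0$ and $U_N\ge-KN$ for some constant $K\ge0$. Hard cores and many-body forces are allowed. Integration over the velocities brings the grand partition function to the form
\begin{equation}\label{Z}
\mathcal Z=\sum_{N\ge0}\zeta^Nq_N(\beta),\qquad
q_N(\beta)=\frac1{N!\,(\Delta V)^N}\int e^{-\beta U_N},
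\end{equation}
where $\zeta$ is the activity times $\Delta V$. With $\Psi=\ln\mathcal Z$ one has
\begin{equation}\label{legendre}
n=\zeta\,\partial\Psi/\partial\zeta,\qquad F=n\ln\zeta-\Psi .
\end{equation}
Here $B=(0,n_*)\times(0,\infty)$, where $n_*=\sup\{N:q_N\ne0\}$.

\emph{The thermodynamic limit.} Take a stable pair potential $V$ with $|V(r)|\le\mathrm{const}\,|r|^{-d-\delta}$ for large $|r|$ and some $\delta>0$. Put $\Psi=\Delta V\beta P$, where $P$ is the infinite-volume pressure \cite{Ruelle}, and let $F$ be its Legendre transform in $\ln\zeta$. Consider the open set where $F$ is analytic with $F_{nn}>0$, and let $B$ be its component containing the dilute gas. We call this component the fluid phase. It includes any liquid states that can be reached from the gas without a phase transition.

The configuration space is $M=B\times\R^d$. The intensive variables, extensive variables and potential of \cite{P} are, up to an additive constant in the first component of $\theta$,
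\begin{align}
\theta&=\big(F_n+cy-\tfrac12\beta|u|^2,\ -\beta,\ \beta u\big),\label{theta}\\
\eta&=\big(n,\ F_\beta+cn/\beta+\tfrac12n|u|^2,\ nu\big),\qquad \Psi=nF_n-F.\nonumber
\end{align}
They satisfy $d\Psi=\eta\cdot d\theta$. The two flat connexions are those for which $\theta$ and $\eta$, respectively, are affine coordinates. The distance-like function is
\begin{equation}\label{D}
D(\mathbf1,\mathbf2)=\Psi(\mathbf1)-\Psi(\mathbf2)-\big(\theta(\mathbf1)-\theta(\mathbf2)\big)\cdot\eta(\mathbf2).
\end{equation}
The Fisher metric is $g=d\theta\cdot d\eta$. On multiplying out, all cross terms cancel, and
\begin{equation}\label{g}
g=g_0+w\,|du|^2,\qquad g_0=\frac{dn^2}{v}+C\,dy^2,
\end{equation}
where
\[
w=n\beta,\qquad v=1/F_{nn},\qquad C=cn-\beta^2F_{\beta\beta}\ge cn .
\]
Thus $g$ is a warped product over the metric $g_0$ of the fluid at rest. In a finite cell, $v$ is the variance of the particle number and $C$ is the heat capacity at fixed $n$.

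We call a fluid \emph{athermal} if $F_\beta\equiv0$. In a finite cell this means that the $q_N$ are constant. Differentiating them twice shows that this happens exactly when each $U_N$ takes only the values $0$ and $\infty$, almost everywhere. The same argument, applied to $b_1=(2\Delta V)^{-1}\int(1-e^{-\beta V})$, gives the same criterion for $V$ in the thermodynamic limit. For an athermal fluid
\begin{equation}\label{ath}
g=\frac{dn^2}{v(n)}+n\,g_H,\qquad
g_H=c\,dy^2+\beta|du|^2=4c\,\frac{ds^2+|du|^2}{s^2},
\end{equation}
with $s=2\sqrt{cT}$. The metric $g_H$ makes the half-space of the variables $(\beta,u)$ into a hyperbolic space $\Hyp$ of curvature $-1/(4c)$.

\section{Isometries of the configuration space}

One more notion is needed. Put $\varphi=\ln w=x+y$. Its gradient with respect to $g_0$ satisfies
\begin{equation}\label{grad}
|\nabla\varphi|^2=\frac v{n^2}+\frac1C .
\end{equation}
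A \emph{descending line} is an integral curve in $B$ of $-\nabla\varphi/|\nabla\varphi|^2$. Along it,
\begin{equation}\label{flow}
\dot x=-\frac{v/n^2}{|\nabla\varphi|^2},\qquad
\dot y=-\frac{1/C}{|\nabla\varphi|^2},\qquad \dot x+\dot y=-1 .
\end{equation}
So the density falls and the temperature rises. A state is \emph{accessible} if the descending line starting from its $(n,\beta)$ stays in $B$ for all $t\ge0$ and has $n\to0$.

From here on, a tilde marks the quantities of a second fluid.

\begin{theorem}\label{main}
Consider two regular fluids, and let $\chi$ be an isometry from a non-empty connected open set $\mathcal U\subset M$ onto an open subset of $\tilde M$. Assume any one of the following:
\begin{itemize}
\item[(a)] both fluids are finite cells;
\item[(b)] $\mathcal U=M$;
\item[(c)] some accessible state in $\mathcal U$ has an accessible image.
\end{itemize}
Then $\tilde c=c$, and there is a $\lambda>0$ such that
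\begin{equation}\label{same}
\tilde b_j(y+\ln\lambda)=b_j(y)\qquad\text{for all $j$ and $y$.}
\end{equation}
In case (a), $\tilde q_N(\lambda\beta)=q_N(\beta)$ for all $N$ and all $\beta>0$.

If the fluids are not athermal, then $\tilde F(n,\lambda\beta)=F(n,\beta)$ on $\mathcal U$, and
\begin{equation}\label{gal}
\chi(n,\beta,u)=\big(n,\ \lambda\beta,\ \lambda^{-1/2}Qu+u_0\big)
\end{equation}
for an orthogonal matrix $Q$ and a vector $u_0$.

If they are athermal, then $\tilde F=F$ on $\mathcal U$, and $\chi(n,\beta,u)=(n,A(\beta,u))$ for an isometry $A$ of $\Hyp$.
\end{theorem}

Conversely, (\ref{g}) and (\ref{ath}) show that these maps are isometries whenever $c$ and $F$ are related as stated. The factor $\lambda$ is a change in the unit of energy, $Q$ is a rotation or reflection, and $u_0$ is a Galilean boost.

The proof has three parts. If $\chi$ respects the velocity directions, we carry it along a descending line into the dilute gas and compare virial series there (Section 4). If it does not, both fluids must be athermal (Section 5). That case is then solved directly (Section 6). We use throughout that an isometry between analytic metrics is analytic, because it commutes with the exponential maps \cite[Chapter VI]{KN}.

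\section{Descent to the dilute gas}

On a dilute strip, $O(n^k)$ will mean $n^k$ times a function that is analytic for $|n|<\varepsilon$, $y<Y$, and is bounded together with each of its derivatives. The bound $Y$ is arbitrary, and $\varepsilon$ is reduced when necessary. By (V) and Cauchy's estimates,
\begin{equation}\label{dilute}
v=n\,(1+O(n)),\qquad C=cn\,(1+O(n)).
\end{equation}

\begin{lemma}\label{acc}
(i) For every $Y$, the states with $y<Y$ and $n$ sufficiently small are accessible, and their descending lines have finite length.

(ii) If a descending line exists for all $t\ge0$ and has finite length, its initial state is accessible.

(iii) In a finite cell every state is accessible.
\end{lemma}

\begin{proof}
(i) By (\ref{flow}), $x$ and $y$ decrease at rates less than one, so the line exists for all $t\ge0$ and stays in the strip. By (\ref{dilute}), $\dot x=-c/(1+c)+O(n)$, so $n$ decays exponentially. The speed $1/|\nabla\varphi|$ is at most a constant times $\sqrt n$, which is integrable.

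(ii) Suppose that $n\ge n_\infty>0$ along the line. Then $y\to-\infty$. Since $g_0\ge cn_\infty\,dy^2$ there, the length is infinite.

(iii) The line from $(n_0,\beta_0)$ exists for all $t\ge0$, by (\ref{flow}) and the shape of $B$. Suppose that $n\ge n_\infty>0$ on it. By dominated convergence, the $q_N$ extend continuously to $\beta=0$, and the set of $N$ with $q_N\neq0$ is the same there. The mean and variance of $N$ are thus continuous for $\zeta>0$, $\beta\ge0$. The variance is positive because $q_0=q_1=1$, and for each such $\beta$ the mean increases from $0$ to $n_*$ with $\zeta$. Hence $v$ is a continuous positive function on $[n_\infty,n_0]\times[0,\beta_0]$, with a minimum $v_0>0$. Now (\ref{flow}) and $C\ge cn$ give $\dot x\le-(1+n_0/(cv_0))^{-1}$, which contradicts $n\ge n_\infty$.
\end{proof}

\begin{proposition}\label{base}
Let $f$ be an isometry from a connected neighbourhood of $p$ in $(B,g_0)$ onto an open subset of $(\tilde B,\tilde g_0)$, with $\tilde w\circ f=\lambda w$ for a constant $\lambda$. Suppose that $p$ and $f(p)$ are accessible. Then $\tilde c=c$, equation (\ref{same}) holds, $f(n,\beta)=(n,\lambda\beta)$, and $\tilde F\circ f=F$.
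\end{proposition}

\begin{proof}
Replace $\tilde F(n,\beta)$ by $\tilde F(n,\lambda\beta)$. The new fluid is regular. It has the same metric at rest and the same descending lines, while $\tilde w$ is divided by $\lambda$. We may therefore assume that $\lambda=1$.

\emph{Step 1: continuation.} Let $p_t$ and $\tilde p_t$ be the descending lines from $p$ and $f(p)$. We claim that $f$ continues analytically along $p_t$, with $f(p_t)=\tilde p_t$. On a compact interval of $t$, the points $p_t$ and $\tilde p_t$ have normal balls of a common radius. If the germ of $f$ has been continued to $p_t$, then $\exp_{\tilde p_t}\circ\,df\circ\exp_{p_t}^{-1}$ extends it to such a ball. By the identity theorem, the extension is an isometry with $\tilde w\circ f=w$. It therefore maps descending lines to descending lines, and the continuation advances by a fixed step. This proves the claim.

Choose $Y$ larger than the values of $y$ at $p$ and at $f(p)$. Both lines stay in $y<Y$, and $n\to0$ on both.

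\emph{Step 2: extension to zero density.} The function $J=|\nabla\varphi|^{-2}$ satisfies $\tilde J\circ f=J$. By (\ref{grad}) and (\ref{dilute}),
\[
J=\frac c{1+c}\,n\,e^{E(n,y)},\quad E=O(n),\qquad
\frac{|\nabla J|^2}{J}=\frac c{1+c}+O(n).
\]
The last quantity is also preserved by $f$. Letting $t\to\infty$ gives $\tilde c=c$.

Since $f$ preserves $x+y$, it has the form $(n,y)\mapsto(ne^h,\,y-h)$ for some function $h$. For large $t$, the equation $\tilde J\circ f=J$ reads, near $p_t$,
\begin{equation}\label{fix}
h=E(n,y)-\tilde E(ne^h,\,y-h).
\end{equation}
In particular $h(p_t)=E(p_t)-\tilde E(\tilde p_t)\to0$.

For small $\varepsilon$, the right side of (\ref{fix}) is a contraction of the interval $-1\le h\le1$, for all $|n|<\varepsilon$ and $y<Y$. By the implicit function theorem its fixed point $h(n,y)$ is analytic on this set, and $h(0,y)=0$. By uniqueness of the fixed point, the map
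\[
f_1(n,y)=\big(ne^{h(n,y)},\ y-h(n,y)\big)
\]
coincides near $p_t$ with the continuation of $f$, for large $t$. The identity theorem gives $f_1^*\tilde g_0=g_0$ on the whole strip $0<n<\varepsilon$, $y<Y$.

\emph{Step 3: comparison of the series.} Let a prime denote $d/dy$. From (\ref{virial}) and (\ref{g}),
\[
g_0=n\Big(1+\sum_{j\ge1}j(j+1)\,b_jn^j\Big)dx^2
+n\Big(c-\sum_{j\ge1}(b_j''-b_j')\,n^j\Big)dy^2 .
\]
Write $h=\sum_{j\ge1}a_j(y)n^j$. Suppose that the functions $a_j$ and $\tilde b_j-b_j$ do not all vanish identically, and let $k$ be the first index at which one of them does not. Put $a=a_k$ and $\delta=\tilde b_k-b_k$.

The map $f_1$ replaces $n,dx,dy$ by $ne^h$, $dx+dh$, $dy-dh$. To leading order, $dh=n^k(ka\,dx+a'\,dy)$. Terms quadratic in $h$, and products of $h$ with virial terms, are of higher order. In the frame $dx,dy$, the coefficient of $n^{k+1}$ in $f_1^*\tilde g_0-g_0$ is therefore
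\[
a\,(dx^2+c\,dy^2)+2\,(dx-c\,dy)(ka\,dx+a'\,dy)
+k(k+1)\,\delta\,dx^2-(\delta''-\delta')\,dy^2 .
\]
Its three components must vanish:
\begin{align}
(2k+1)\,a+k(k+1)\,\delta&=0,\label{e1}\\
a'-ck\,a&=0,\label{e2}\\
c\,a-2c\,a'-(\delta''-\delta')&=0.\label{e3}
\end{align}
Equations (\ref{e1}) and (\ref{e2}) give
\[
\delta''-\delta'=ck(ck-1)\,\delta=-\frac{c\,(ck-1)(2k+1)}{k+1}\,a .
\]
The left side of (\ref{e3}) then equals
\[
c\,a\Big[1-2ck+\frac{(ck-1)(2k+1)}{k+1}\Big]=-\frac{k\,c\,(1+c)}{k+1}\,a .
\]
Since $c>0$, this forces $a=0$, and then $\delta=0$ by (\ref{e1}). This contradicts the choice of $k$.

Hence $h\equiv0$ and $\tilde b_j=b_j$ for all $j$, first for $y<Y$ and then for all $y$ by analyticity. The identities $\tilde n\circ f=n$, $\tilde\beta\circ f=\beta$ and $\tilde F\circ f=F$ hold near $p_t$ for large $t$. Being analytic, they propagate back along the line to the original domain of $f$.
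\end{proof}

\section{The velocity directions}

Let $\V$ be the distribution on $M$ spanned by the vectors $\partial/\partial u^i$. The scalar curvature $R$ of $g$ does not depend on $u$. In Appendix B we show that on a dilute strip
\begin{equation}\label{R}
R=-\frac{R_0}{n}+O(1),\qquad R_0=\frac{d(d+1)}4\Big(1+\frac1c\Big).
\end{equation}
In particular $R$ is not constant, so $dR\ne0$ on a dense open subset of $M$.

\begin{lemma}\label{vel}
Let $\chi$ be an isometry between open subsets of $M$ and $\tilde M$. If $d\chi(\V)\ne\tilde\V$ at some point, then both fluids are athermal.
\end{lemma}

\begin{proof}
Put $\V'=(d\chi)^{-1}\tilde\V$. There is a non-empty open set on which $\V'\neq\V$ and $dR\ne0$. On it, $\V$ and $\V'$ are distinct hyperplanes in the $(d+1)$-dimensional space $\ker dR$, so they span that space.

Let $S$ be $|\nabla R|^2$, or any coefficient of the characteristic polynomial of the Hessian of $R$ with respect to $g$. Then $S$ is independent of $u$, and $S=\tilde S\circ\chi$ with $\tilde S$ independent of $\tilde u$. Thus $dS$ annihilates both $\V$ and $\V'$, which gives
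\begin{equation}\label{wedge}
dS\wedge dR=0 .
\end{equation}
By analyticity, (\ref{wedge}) holds on all of $M$.

We exploit this near zero density. Put $\sigma=-R_0/R=n(1+O(n))$. By (\ref{dilute}),
\[
\frac{\nabla\sigma}{|\nabla\sigma|^2}=(1+O(n))\,\frac\partial{\partial n}+O(1)\,\frac\partial{\partial y}.
\]
This vector field is analytic across the edge $n=0$ and transverse to it. Its flow defines analytic coordinates $(\sigma,\tau)$ on a rectangle around a point of the edge, with $\tau=y$ on the edge. For $\sigma>0$ these coordinates are orthogonal, so
\[
g=G\,d\sigma^2+H\,d\tau^2+w\,|du|^2 .
\]
Since $\partial n/\partial\tau$ vanishes to second order at $\sigma=0$, we have
\begin{equation}\label{lim}
H/\sigma\to c,\qquad w/\sigma\to e^\tau\qquad\text{as }\sigma\to0 .
\end{equation}

Equation (\ref{wedge}) says that each $S$ is independent of $\tau$. For $S=|\nabla R|^2=(dR/d\sigma)^2/G$, this shows that $G$ depends only on $\sigma$. The Hessian of $R$ is then diagonal. Its eigenvalues along $\partial/\partial\tau$ and along $\V$ are
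\[
\frac{dR/d\sigma}{2G}\,\frac{\partial\ln H}{\partial\sigma},\qquad
\frac{dR/d\sigma}{2G}\,\frac{\partial\ln w}{\partial\sigma}.
\]
The spectrum does not depend on $\tau$, so by continuity neither do these two eigenvalues. Therefore $H$ and $w$ are each a function of $\sigma$ times a function of $\tau$. The limits (\ref{lim}) now give $H=H(\sigma)$ and $w=w_1(\sigma)e^\tau$.

It follows that, for small $r$, the shift $\tau\mapsto\tau+r$ is a local isometry of $g_0$ that multiplies $w$ by $e^r$. For small $\sigma$ it connects accessible states, by Lemma \ref{acc}(i). Apply Proposition \ref{base} to two copies of the first fluid. It gives $b_j(y+r)=b_j(y)$ for all small $r$. So $F_\beta=0$ on a dilute strip, and hence on $B$. The same argument applies to the second fluid, with $\chi^{-1}$ in place of $\chi$.
\end{proof}

\section{Athermal fluids and completion of the proof}

Suppose that both fluids are athermal. Analytic continuation along a real interval is unique, so $F$ is a single-valued function of $n$ on the projection of $B$, an interval with endpoint $0$. The same holds for $\tilde F$.

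By (\ref{ath}), $R$ depends only on $n$. Work on a small open subset of $\mathcal U$ where $dR\neq0$. There $\chi$ maps the hypersurfaces $n=\mathrm{const}$ to the hypersurfaces $\tilde n=\mathrm{const}$, and their orthogonal lines to orthogonal lines. With $\xi=(\beta,u)$, this means that $\chi(n,\xi)=(\nu(n),A\xi)$, where
\[
n\,g_H=\nu(n)\,A^*\tilde g_H,\qquad
\frac1{v(n)}=\frac{(d\nu/dn)^2}{\tilde v(\nu(n))}.
\]
The first equation shows that $\nu=\alpha n$ for a constant $\alpha$, and comparison of the hyperbolic curvatures gives $\alpha=c/\tilde c$. The second becomes $\tilde v(\alpha n)=\alpha^2v(n)$. This identity continues analytically down to $n=0$, where (\ref{dilute}) forces $\alpha=1$.

Thus $\tilde c=c$ and $\tilde v=v$, and then $\tilde F=F$ by the normalization in (\ref{virial}). The map $A$ is a local isometry of $\Hyp$, so it is the restriction of a global one. By analyticity, $\chi(n,\xi)=(n,A\xi)$ on all of $\mathcal U$. This proves the assertions of Theorem \ref{main} about $c$, $F$ and $\chi$ in the athermal case, without any use of (a), (b) or (c).

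Suppose next that at least one fluid is not athermal. By Lemma \ref{vel}, $\chi$ preserves $\V$, and so also its orthogonal complement. On every connected product subset of $\mathcal U$ it has the form $\chi(p,u)=(f(p),\omega(u))$, with
\[
f^*\tilde g_0=g_0,\qquad \tilde w(f(p))\;\omega^*|du|^2=w(p)\,|du|^2 .
\]
Separation of variables gives $\tilde w\circ f=\lambda w$ and $\omega(u)=\lambda^{-1/2}Qu+u_0$.

To apply Proposition \ref{base} we need an accessible state with an accessible image. In case (c) this is assumed, and in case (a) it follows from Lemma \ref{acc}(iii). In case (b), $f$ is defined on all of $B$. It maps the descending line of a sufficiently dilute state to a descending line that exists for all $t\ge0$ and has the same finite length. Parts (i) and (ii) of Lemma \ref{acc} then apply.

The Proposition now gives $\tilde c=c$ and (\ref{same}), so neither fluid is athermal. It also gives (\ref{gal}) and $\tilde F(n,\lambda\beta)=F(n,\beta)$ on an open set, and hence on $\mathcal U$.

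Finally, consider case (a), athermal or not. The series (\ref{virial}) determines $\zeta=e^{F_n}$ and $\Psi=nF_n-F$ as power series in $n$. It therefore determines $\mathcal Z=e^\Psi$ as a power series in $\zeta$, and (\ref{same}) yields $\tilde q_N(\lambda\beta)=q_N(\beta)$. This completes the proof of Theorem \ref{main}.\hfill$\square$

\section{Connexions and finite distances}

\begin{corollary}
If the fluids in Theorem \ref{main} are not athermal, then $\chi$ preserves both flat connexions and the function $D$. The isometry group of a regular fluid that is not athermal consists exactly of the maps $u\mapsto Qu+u_0$.
\end{corollary}

\begin{proof}
Write $\theta=(\gamma,-\beta,\kappa)$. Under (\ref{gal}), $\Psi$ is unchanged, and (\ref{theta}) gives
\[
\tilde\gamma=\gamma+c\ln\lambda-\lambda^{1/2}u_0\cdot Q\kappa-\tfrac12\lambda\beta|u_0|^2,\qquad
\tilde\kappa=\lambda^{1/2}Q\kappa+\lambda\beta u_0 .
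\]
So $\tilde\theta$ is an affine function of $\theta$, and $\eta=\partial\Psi/\partial\theta$ transforms by the dual linear map. Both connexions and the expression (\ref{D}) are invariant.

For an isometry of $M$ onto itself, we must show that $\lambda=1$. Otherwise the first non-constant $b_j$ would be periodic in $\ln\beta$, by (\ref{same}), and concave in $\beta$, by (S). A bounded concave function on $(0,\infty)$ is monotone, so this is impossible.
\end{proof}

Athermal fluids are true exceptions. Take $B=(0,n_*)\times(0,\infty)$, so that every isometry of $\Hyp$ acts on $M$. For two states with the same $n$, formula (\ref{D}) gives
\[
D(\mathbf1,\mathbf2)=n\Big[\frac{\beta_1}2|u_1-u_2|^2
+c\Big(\frac{\beta_1}{\beta_2}-1-\ln\frac{\beta_1}{\beta_2}\Big)\Big].
\]
This is not symmetric when $u_1=u_2$ and $\beta_1\ne\beta_2$. A hyperbolic isometry that exchanges two such states therefore preserves $g$ but not $D$.

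The same symmetry makes the Riemannian distance $L$ computable. Let $\vartheta_{12}$ be the $g_H$-distance between $(\beta_1,u_1)$ and $(\beta_2,u_2)$. The half-space formula gives
\begin{equation}\label{hyp}
\sinh^2\frac{\vartheta_{12}}{4\sqrt c}
=\frac{4c\,(\sqrt{T_1}-\sqrt{T_2})^2+|u_1-u_2|^2}{16c\,\sqrt{T_1T_2}} .
\end{equation}

\begin{corollary}
For an athermal fluid with $B=(0,n_*)\times(0,\infty)$, the distance $L(\mathbf1,\mathbf2)$ equals the distance from $(n_1,0)$ to $(n_2,\vartheta_{12})$ on the surface $dn^2/v(n)+n\,d\vartheta^2$, $\vartheta\in\R$. For the ideal gas,
\begin{equation}\label{L}
L(\mathbf1,\mathbf2)^2=4\Big[n_1+n_2-2\sqrt{n_1n_2}\,\cos\min\big(\pi,\tfrac12\vartheta_{12}\big)\Big].
\end{equation}
\end{corollary}

\begin{proof}
Map $M$ to the surface by letting $\vartheta$ be the hyperbolic distance from $(\beta_1,u_1)$. By (\ref{ath}), this map does not increase lengths. Conversely, a complete hyperbolic geodesic through $(\beta_1,u_1)$ and $(\beta_2,u_2)$ gives a length-preserving map of the surface into $M$. The two distances are therefore equal.

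For the ideal gas $v=n$, and with $r=2\sqrt n$ the surface is $dr^2+r^2\,d(\vartheta/2)^2$. This is the universal cover of the punctured plane, where the distance is (\ref{L}).
\end{proof}

For hard spheres, or any other athermal fluid, $\ell=n\,d\vartheta/dL$ is constant along the geodesics of the surface. They are given by the quadratures
\[
dL=\frac{|dn|}{\sqrt{v\,(1-\ell^2/n)}},\qquad d\vartheta=\frac\ell n\,dL .
\]
For equal densities and temperatures and a small velocity difference, (\ref{L}) gives $L^2\simeq n\beta|u_1-u_2|^2$, the kinetic-energy norm. At $|u_1-u_2|=4\sqrt{cT}\,\sinh(\pi/(2\sqrt c))$ the distance reaches the value $4\sqrt n$. It stays there for all larger differences, because the shortest route then passes through the vacuum.

We close with the example announced in the Introduction. In terms of $\mathcal F=F+cn\ln\beta$, the metric is
\[
g=\mathcal F_{nn}\,dn^2-\mathcal F_{\beta\beta}\,d\beta^2+n\beta\,|du|^2 .
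\]
The function $\mathcal F^*(n,\beta)=-\mathcal F(\beta,n)$ is again strictly convex in $n$ and strictly concave in $\beta$. The exchange $n\leftrightarrow\beta$ is an isometry between the two resulting metrics, although it turns the density into an inverse temperature. Thermodynamic stability and Galilean invariance alone thus do not give Theorem \ref{main}.

\section{Related work}

The metric, the connexions and the function $D$ of a moving fluid are due to Pasmanter \cite{P}, who also gave $g$ and $D$ explicitly for the ideal gas. The metric $g_0$ at rest is Ruppeiner's \cite{Rupp}. The hyperbolic geometry of normal distributions, which underlies (\ref{ath}) and (\ref{hyp}), is classical \cite{AM,Costa}. The Hessian geometry of an ideal gas in rigid rotation is studied in \cite{Maujouy}.

The closest work on the inverse problem is that of Rodrigo and Vega \cite{RV}, for fluids at rest. They expand the curvature of $g_0$ in a virial series and ask when it vanishes. Each order gives a second-order differential equation for one virial coefficient, with free constants of integration. They single out the ideal gas by requiring that a second thermodynamic metric be flat as well. Step 3 of our proof is an order-by-order calculation of the same kind. The difference is that the velocity adds the invariant $w$, which makes the equations overdetermined. We also compare two arbitrary fluids, under an arbitrary isometry that need not be defined near zero density.

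Tojo and Yoshino \cite{TY} prove that an open exponential family is determined, up to equivalence, by its Fisher metric together with its flat connexion. For moving fluids, Theorem \ref{main} dispenses with the connexion. This is not possible for general Hessian manifolds, as the results of Kito \cite{Kito}, Amari and Armstrong \cite{AA} and Bryant \cite{Bryant} show. Xu and Matveev \cite{XM} study isometries of the Hessian metrics of Minkowski norms with a large rotation group, where nonlinear isometries also occur. The continuation used in Step 1 is the standard one for analytic metrics \cite[Chapter VI]{KN}.

\section{Summary and discussion}

Among regular fluids, the Fisher metric of \cite{P} is a complete invariant of the thermodynamics. It determines the pressure and the internal energy, and with them the Euler equations, up to units. Unless the fluid is athermal, it also identifies the density, temperature and velocity of each state, up to (\ref{gal}), and it fixes the two connexions and $D$.

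In a finite cell the conclusion is local and needs no hypothesis on the interaction beyond stability. In the thermodynamic limit it holds for isometries of the whole fluid phase, and for local isometries between accessible states. If the pair potential is radial, non-negative and decreasing, it is then determined too, up to units of energy and length, by the inversion of the second virial coefficient \cite{KZ}.

Several cases are not covered. In the thermodynamic limit we have proved nothing about phases that are disconnected from the gas, or about local isometries of non-athermal fluids near states whose descending lines meet a phase transition. Mixtures and quantum fluids have not been treated. The proof uses the velocity in an essential way, so it does not decide whether $g_0$ alone determines the fluid.

\section*{Appendix A: On the virial expansion}

We verify (S) and (V) for the two microscopic models. When $\Rea y<Y$ and $|\operatorname{Im}y|<1$, the variable $\beta$ ranges over a bounded subset of the half-plane $\Rea\beta>0$. We first show that $\Psi$ is holomorphic and bounded on the product of this set with a disc $|\zeta|<\zeta_0$.

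In a finite cell, each $q_N$ is holomorphic for $\Rea\beta>0$, with $|q_N|\le e^{KN\Rea\beta}/N!$. So $|\mathcal Z-1|<1/2$ on such a product, which suffices.

In the thermodynamic limit we use the convergence theorem for the Mayer series, in the version for complex interactions \cite[Theorem 2.1 and Section 3]{PU}. Let $K$ be the stability constant and $z=\zeta/\Delta V$ the activity. The series for $\beta P$ converges absolutely, and is bounded by $|z|e^{1+2K\Rea\beta}$, whenever
\[
|z|\,e^{1+2K\Rea\beta}\int_{\R^d}|e^{-\beta V(r)}-1|\,dr\le1 .
\]
A stable $V$ is bounded below. On our set of $\beta$ the integrand is therefore at most a constant times $\min(1,|V|)$, which is integrable. This again gives a disc independent of $\beta$.

In both models $\Psi=\zeta+\cdots$, and Cauchy's estimates bound the remainder uniformly by a constant times $|\zeta|^2$. The first equation in (\ref{legendre}) can thus be inverted on a disc $|n|<\varepsilon$ independent of $\beta$, with $(\zeta-n)/n^2$ holomorphic and bounded. The second equation then gives (V).

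The function $\Psi$ is jointly convex in $(\ln\zeta,\beta)$. Hence $-F=\inf_\zeta(\Psi-n\ln\zeta)$ is convex in $\beta$. In a finite cell $1/F_{nn}$ is the variance of $N$, which is positive. In the thermodynamic limit $F_{nn}>0$ by the definition of $B$. This proves (S).

\section*{Appendix B: On the scalar curvature}

The formula for the scalar curvature of a warped product \cite[Chapter 7]{ON}, applied to $g=g_0+e^\varphi|du|^2$, reads
\[
R=2K_0-d\,\Delta\varphi-\frac{d(d+1)}4\,|\nabla\varphi|^2 ,
\]
where $K_0$ and $\Delta$ are the Gauss curvature and the Laplacian of $g_0$. Put $\mu=\sqrt{C/v}=\sqrt c\,(1+O(n))$. In the orthogonal coordinates $(n,y)$,
\[
\Delta\varphi=\frac1\mu\Big[\Big(\frac{\mu v}n\Big)_n+\Big(\frac\mu C\Big)_y\Big],\qquad
2K_0=-\frac1\mu\Big[\Big(\frac{C_n}\mu\Big)_n+\Big(\frac{(1/v)_y}\mu\Big)_y\Big].
\]
The only terms singular at $n=0$ are $\mu/C=1/(\sqrt c\,n)+O(1)$ and $1/v=1/n+O(1)$. Their poles do not depend on $y$, so differentiation removes them. Thus $\Delta\varphi$ and $K_0$ are $O(1)$. Since $|\nabla\varphi|^2=(1+1/c)/n+O(1)$, equation (\ref{R}) follows.

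\end{document}
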